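\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]

\newcommand{\R}{\mathbb{R}}
\newcommand{\pd}{\partial}
\newcommand{\D}{\mathcal{D}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\ep}{\varepsilon}
\renewcommand{\O}{\Omega}
\renewcommand{\div}{\mathop{\mathrm{div}}}
\newcommand{\curl}{\mathop{\mathrm{curl}}}
\newcommand{\len}{\mathop{\mathrm{length}}}
\newcommand{\htop}{h_{\mathrm{top}}}

\begin{document}

\title[Chaos in discretely self-similar solutions]
{On chaos in discretely self-similar solutions of the Euler equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study discretely self-similar solutions of the three dimensional
Euler equations which shrink more slowly than $\sqrt{-t}$. We prove
that every nontrivial smooth solution with sublinear profile has
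chaotic particle paths, with an explicit lower bound for the entropy.
We exclude solutions whose factor is close to one, solutions which
rotate slowly or rapidly, and solutions which are linearly stable up
to finitely many modes. We also construct exact local solutions, for
every exponent in this range, which show that the chaotic alternative
occurs and that the entropy bound is sharp.
\end{abstract}
\maketitle

\section{Introduction}

Consider the incompressible Euler equations in $\R^3\times(-\infty,0)$,
\[
\mathrm{(E)}\qquad
\pd_t v+(v\cdot\nabla)v=-\nabla p,\qquad \div v=0 .
\]
A solution is \textit{discretely self-similar} (DSS) with exponent
$\alpha>-1$ and \textit{factor} $\lambda>1$ if
$v(x,t)=\lambda^\alpha v(\lambda x,\lambda^{\alpha+1}t)$. It is
\textit{self-similar} if this holds for every $\lambda$. Put
\[
a=\frac{\alpha}{\alpha+1},\qquad b=\frac1{\alpha+1},\qquad
\kappa=a-b=\frac{\alpha-1}{\alpha+1},
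\]
and introduce the similarity variables
\begin{equation}\label{ssv}
v=\frac{V(y,s)}{(-t)^{a}},\quad p=\frac{P(y,s)}{(-t)^{2a}},\quad
y=\frac{x}{(-t)^{b}},\quad s=-\log(-t).
\end{equation}
With $W=by+V$, the system (E) takes the form
\begin{equation}\label{dse}
\pd_sV+aV+(W\cdot\nabla)V=-\nabla P,\qquad \div V=0 .
\end{equation}
DSS solutions correspond to solutions of \eqref{dse} with period
$S_0=(\alpha+1)\log\lambda$ in $s$. We write $\O=\curl V$, and we call
$V$ \textit{trivial} if it does not depend on $y$.

Chae and Tsai \cite{CT} raised the question whether nontrivial DSS
solutions exist. Extending \cite{CS}, they excluded profiles with
integrable velocity or vorticity; see also \cite{Chae,Xue}. Chae and
Wolf \cite{CW23} excluded all nontrivial profiles of sublinear growth
for $\alpha\ge3/2$. For $\alpha<3/2$ the criteria of \cite{CT} do not
reach profiles with the natural decay $|V|\sim|y|^{-\alpha}$,
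$|\O|\sim|y|^{-\alpha-1}$. On the side of existence, there are
self-similar solutions with H\"older continuous vorticity and locally
bounded velocity \cite{Elg,Chen,SWZZ}. Blow-up from smooth data has
been obtained by multiscale constructions; see \cite{ABC} and its
references.

This paper concerns the range $\alpha>1$, that is, $b<1/2$. Here the
Reynolds number of the collapsing core is $(-t)^{-\kappa}\to\infty$,
so an Euler singularity might survive the addition of viscosity.
Constantin, Ignatova and Vicol \cite{CIV,CIV2} excluded
\textit{self-similar} profiles in this range when they are
axisymmetric or satisfy a local outgoing condition. They pointed to
Kelvin's circulation theorem as the reason for the threshold $b=1/2$.

We determine what Kelvin's theorem forbids when the profile depends on
time. Let $\alpha>1$, and let $V$ be smooth, periodic and of sublinear
growth. No symmetry, decay rate or condition on stagnation points is
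assumed.
\begin{itemize}
\item If $V$ is nontrivial, the period map of its particle flow has
topological entropy at least $(\alpha-1)\log\lambda$.
\item $V$ is trivial if $\lambda$ is close to $1$, or if $V$ is a
fixed profile rotating slowly or rapidly. The thresholds depend on
local bounds for $V$ and $P$.
\item If $V$ is nontrivial and has bounded derivatives, then it is
linearly unstable in $H^m$ for every $m\ge2$. The instability persists
when any finite number of linear conditions is imposed.
\end{itemize}
The entropy bound is local. It holds on any bounded region which
contains the past of its particles. We show that on such regions
there do exist smooth DSS solutions with nonvanishing vorticity, for
every $\alpha>1$, and that their entropy comes arbitrarily close to
the bound. Thus $b=1/2$ is a barrier for nonchaotic flows, but it is
not a local barrier for the Euler equations.

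We do not decide whether nontrivial DSS solutions exist on all of
$\R^3$ for $1<\alpha<3/2$. Our results say that a smooth one must be
chaotic and infinitely unstable, and that it cannot be excluded by an
argument confined to such a region.

The link between the growth of a transported form and entropy goes
back to Yomdin's theorem \cite{Yom}. It was used for fast dynamos by
Klapper and Young \cite{KY}. The closest result known to us is that of
Arnaud and Fejoz \cite{AF}, who show that a closed invariant
submanifold of a conformally symplectic map is isotropic if its
entropy is small. Our example is modelled on the stretch--twist--fold
dynamo \cite{VZ}, run backward in time. It moves the fluid by
potential flows, as in Lagrangian control theory \cite{GH}.

The paper is arranged as follows. Subsection \ref{sec:ns} makes a
comparison with the Navier--Stokes equations. Section \ref{sec:2}
contains the entropy bound, Theorems \ref{th:1} and \ref{th:2}.
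Section \ref{sec:3} contains criteria based on the pressure, Theorems
\ref{th:3} and \ref{th:4}. The instability is Theorem \ref{th:5} in
Section \ref{sec:4}, and the example is Theorem \ref{th:6} in Section
\ref{sec:5}.

\subsection{Related results for Navier--Stokes equations}\label{sec:ns}
If $\nu\Delta v$ is added to the right side of (E), then \eqref{dse}
becomes
\begin{equation}\label{ns}
\pd_sV+aV+(W\cdot\nabla)V=-\nabla P+\nu e^{-\kappa s}\Delta V,\qquad
\div V=0 .
\end{equation}
For $\alpha=1$ this is Leray's system, whose steady solutions were
excluded in \cite{NRS,Tsai}. Chae and Tsai \cite{CT} suggested that
DSS solutions with $\lambda$ near $1$ might be excluded as well, and
they recorded Perelman's question on rotating profiles. Under a Type I
bound, the first problem was solved by Chae and Wolf \cite{CW17}. The
second was solved for slow and for fast rotation by Pineau and Vicol
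\cite{PV}. These results rest on ellipticity. Theorem \ref{th:4} is
their counterpart for (E).

For $\alpha>1$ the viscous term in \eqref{ns} decays. One may then try
to perturb an inviscid profile with finitely many unstable modes, as
was done for compressible fluids in \cite{MRRS}. Theorem \ref{th:5}
shows that no smooth DSS profile with bounded derivatives has this
property in $H^m$. Theorem \ref{th:3} applies to \eqref{ns} directly.

\section{Criteria based on entropy}\label{sec:2}

From now on $\alpha>1$, so that $\kappa>0$, and all solutions are
smooth. Let $Y(y,s)$ be the particle path defined by $\pd_sY=W(Y,s)$
and $Y(y,0)=y$. Since $a+b=1$, equation \eqref{dse} says that
\begin{equation}\label{newton}
\ddot Y+\kappa\dot Y=-\nabla\Pi(Y,s),\qquad \Pi=P-\frac{ab}2|y|^2 .
\end{equation}
Let $\Gamma$ be a smooth closed curve with parameter $\theta$, and put
$\Gamma(s)=Y(\Gamma,s)$. Its circulation is
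\[
\mathcal C(s)=\oint_{\Gamma(s)}V\cdot dy=\oint_{\Gamma(s)}W\cdot dy
=\int\dot Y\cdot\pd_\theta Y\,d\theta .
\]
By \eqref{newton},
$\mathcal C'+\kappa\mathcal C
=\int\pd_\theta(\frac12|\dot Y|^2-\Pi)\,d\theta=0$. So Kelvin's theorem
reads
\begin{equation}\label{kelvin}
\mathcal C(-T)=e^{\kappa T}\mathcal C(0).
\end{equation}

Let $\D\subset\R^3\times(-\infty,0]$ have compact slices $D(s)$, all
contained in one ball, and let $V$ be defined near $\D$. We call $\D$
\textit{trapping} if the path through each point of $\D$ exists and
lies in $\D$ at all earlier times. The main example is
$\overline B_R\times(-\infty,0]$ when $W\cdot y>0$ for $|y|=R$.

For a set $E$ of points at time $0$, let $N(E,n,\rho)$ be the least
number of classes into which $E$ can be divided so that
\[
|Y(y,-j)-Y(y',-j)|\le\rho,\qquad j=0,1,\dots,n,
\]
whenever $y$ and $y'$ are in the same class. It counts the particle
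histories which can be told apart at resolution $\rho$. The
\textit{entropy} of $E$ is
\[
h(E)=\lim_{\rho\downarrow0}\,\liminf_{n\to\infty}\frac1n\log N(E,n,\rho).
\]
Suppose that $V$ and $\D$ are periodic. Then the \textit{period map}
$F=Y(\cdot,-S_0)$ sends $D(0)$ into itself. The flow is uniformly
continuous over one period, and hence
\begin{equation}\label{htop}
S_0\,h(D(0))\le\htop(F),
\end{equation}
where $\htop(F)$ is the topological entropy of $F$ on $D(0)$. For this
notion and the variational principle we refer to \cite{Wal}.

\begin{thm}\label{th:1}
Let $(V,P)$ solve \eqref{dse} near a trapping set $\D$. Suppose that
$W$ and its space derivatives up to order $r\ge2$ are bounded on $\D$,
with $|\nabla W|\le L$. Let $U\subset D(0)$ be an open set in which
$\O(\cdot,0)$ is not identically zero. Then $h(U)\ge\kappa-L/r$. In
particular, if the space derivatives of every order are bounded, then
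\[
h(U)\ge\kappa=\frac{\alpha-1}{\alpha+1}.
\]
\end{thm}

Periodicity is not assumed here. The proof uses Yomdin's method
\cite{Yom}. For curves it is elementary, and we give it in full because
we need constants which are uniform in time. We call an arc
\textit{$\rho$-small} if, after its parameter interval is mapped
affinely onto $[0,1]$, its derivatives of orders $1,\dots,r$ are
bounded by $\rho$. Such an arc has length at most $\rho$.

\begin{lem}\label{lem:1}
There is a constant $C_r$ with the following property. Let
$\gamma\in C^r([0,1];\R^3)$ satisfy $|\gamma^{(r)}|\le\Theta\rho$ with
$\Theta\ge1$, and let $z\in\R^3$. Then
$\{\theta:|\gamma(\theta)-z|\le\rho\}$ is covered by at most
$C_r\Theta^{1/r}$ closed intervals, on each of which $\gamma$ is
$\rho$-small.
\end{lem}

\begin{proof}
Cut $[0,1]$ into $\lceil\Theta^{1/r}\rceil$ equal parts and rescale
each of them. This reduces the lemma to the case $\Theta=1$.

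Let $q$ be the Taylor polynomial of $\gamma$ at $0$ of degree $r-1$.
Then $|(\gamma-q)^{(i)}|\le\rho$ for $0\le i\le r$. Hence our set is
contained in $\{\theta\in[0,1]:|q(\theta)-z|^2\le4\rho^2\}$, which is a
union of at most $2r$ closed intervals. Rescale one of these to
$[0,1]$. There the polynomial $q-z$ is bounded by $2\rho$. All norms on
polynomials of degree less than $r$ are equivalent, so its derivatives
are bounded by $C'_r\rho$. The bounds for $\gamma-q$ still hold. It
remains to cut the interval into $\lceil C_r'+1\rceil$ equal parts.
\end{proof}

\begin{lem}\label{lem:2}
Given $r\ge2$, $L,M>0$ and $\eta>L/r$, there is $\rho>0$ with the
following property. Let $W$ be any smooth vector field and $\Gamma$ a
smooth closed curve whose paths exist on $[-n,0]$. Suppose that
$|\nabla W|\le L$ and $|\nabla^iW|\le M$, $2\le i\le r$, along these
paths. Then
\begin{equation}\label{yom}
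\len\Gamma(-n)\le C_\Gamma\,e^{\eta n}N(\Gamma,n,\rho),
\end{equation}
where $C_\Gamma$ depends only on $\Gamma,r,L,M,\eta$.
\end{lem}

\begin{proof}
Choose an integer $k\geq1$ with $2C_re^{Lk/r}\le e^{\eta k}$. Let
$g_j$ be the flow map from time $-(j-1)k$ to time $-jk$. On
$\Gamma(-(j-1)k)$, Gronwall's inequality gives $|Dg_j|\le e^{Lk}$ and
$|D^ig_j|\le C(r,k,L,M)$ for $i\le r$. If $\gamma$ is a $\rho$-small
arc of this curve and $\rho\le1$, the chain rule gives
\[
|(g_j\circ\gamma)^{(r)}|\le e^{Lk}\rho+C\rho^2 .
\]
We fix $\rho$ so that $C\rho\le1$. By Lemma \ref{lem:1} with
$\Theta=2e^{Lk}$, the part of $g_j\circ\gamma$ in any closed ball of
radius $\rho$ is covered by at most $e^{\eta k}$ arcs which are
$\rho$-small.

Cut $\Gamma$ into $n_0$ arcs which are $\rho$-small, and write
$n=mk+l$ with $0\le l<k$. Let $E$ be one of the $N(\Gamma,n,\rho)$
classes and let $y\in E$. For each $j\le m$, the set $Y(E,-jk)$ lies in
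the closed ball of radius $\rho$ about $Y(y,-jk)$. By induction on $j$,
the parameters of $E$ are covered by at most $n_0e^{\eta kj}$ intervals
on which $\Gamma(-jk)$ is $\rho$-small. Summing over the classes,
\[
\len\Gamma(-mk)\le\rho\,n_0e^{\eta km}N(\Gamma,n,\rho).
\]
In the remaining time the length grows at most by the factor $e^{Lk}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:1}]
By Stokes' theorem, some small circle $\Gamma\subset U$ has
$\mathcal C(0)\ne0$. Let $\eta>L/r$. From \eqref{kelvin} and
\eqref{yom},
\[
e^{\kappa n}|\mathcal C(0)|\le\sup_\D|W|\,\len\Gamma(-n)
\le Ce^{\eta n}N(U,n,\rho).
\]
Hence $h(U)\ge\kappa-\eta$, and we let $\eta\downarrow L/r$.
\end{proof}

We turn to periodic solutions on $\R^{3+1}$ which satisfy
\begin{equation}\label{sub}
\lim_{|y|\to\infty}\ \sup_s\frac{|V(y,s)|}{|y|}=0 .
\end{equation}
We fix $R$ such that
\begin{equation}\label{R}
|V(y,s)|\le\frac b2|y|\qquad\text{for }|y|\ge R .
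\end{equation}
Then $\frac d{ds}|Y|\ge\frac b2|Y|$ when $|Y|\ge R$. So
$\overline B_R\times(-\infty,0]$ is trapping, and every bounded set is
carried into $\overline B_R$ by the backward flow. The entropy of $F$
is carried by the compact set $K=\bigcap_nF^n(\overline B_R)$. In the
original variables, all particles of $K$ arrive at $x=0$ at time $t=0$.

\begin{thm}\label{th:2}
Let $V$ be a nontrivial solution of \eqref{dse} on $\R^{3+1}$ with
period $S_0$ which satisfies \eqref{sub}. Then $\O(\cdot,0)$ is not
identically zero in $B_R$, and
\[
\htop(F)\ge(\alpha-1)\log\lambda .
\]
In particular $F$ has uncountably many recurrent points.
\end{thm}

\begin{proof}
Suppose that $\O(\cdot,0)=0$ in $B_R$. Any closed curve, at any time,
is carried into $\overline B_R$ at the time $-nS_0$ if $n$ is large.
By periodicity its circulation is then zero, and by Kelvin's theorem it
was zero to begin with. Thus $\O\equiv0$. So $V(\cdot,s)$ is harmonic,
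and it is constant by \eqref{sub}. This contradiction proves the first
claim.

All derivatives of $V$ are bounded on $\overline B_R\times\R$ by
periodicity. Theorem \ref{th:1} and \eqref{htop} give
$\htop(F)\ge\kappa S_0=(\alpha-1)\log\lambda$.

Every invariant probability measure is concentrated on the recurrent
points. If these were countable, every such measure would be atomic and
would have entropy zero. This would contradict the variational
principle.
\end{proof}

\noindent{\em Remark after the proof: } An outgoing profile, for which
$K$ is one point, is the simplest case excluded by Theorem \ref{th:2}.
The theorem also excludes every flow whose backward paths all converge
to periodic paths, however degenerate, because such a flow has only
periodic ergodic measures.

\section{Criteria based on pressure}\label{sec:3}

In this section we show that a nearly self-similar pressure leaves too
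little motion for the entropy required by Kelvin's theorem. The first
result is local, allows viscosity, and assumes no exact
self-similarity. Given $L$, we fix an integer $r\ge\max(2,8L/\kappa)$
and consider the bounds
\begin{equation}\label{bds}
|\nabla W|\le L,\qquad
\sum_{i=0}^r|\nabla^iW|+\sum_{i=0}^2|\nabla^iP|\le M
\qquad\text{for }|y|\le R .
\end{equation}

\begin{thm}\label{th:3}
There is $\delta=\delta(\alpha,R,L,r,M)>0$ with the following property.
Let $\nu\ge0$, and let $(V,P)$ solve \eqref{ns} on
$\overline B_R\times[0,\infty)$. Suppose that \eqref{bds} holds and
that $W\cdot y>0$ for $|y|=R$. Suppose that for some
$\tau\in(0,\delta]$,
\begin{equation}\label{near}
P(y,s)-P(y,s-\tau)\le\delta\tau
\qquad\text{for }|y|\le R\text{ and all large }s .
\end{equation}
Then $\O(\cdot,s)\to0$ uniformly in $B_R$ as $s\to\infty$.
\end{thm}

\begin{proof}
Below $\delta\le1$, and $C$ depends only on $\alpha,R,L,r,M$. We fix an
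integer $n\ge1/\delta$ and take $s_0$ large, depending on $n$. We
follow paths backward from $\overline B_R$ at time $s_0$, which plays
the role of time $0$ in Section \ref{sec:2}. These paths stay in
$\overline B_R$.

\smallskip
\noindent{\em Step 1. The paths are short.} Define
\[
\bar P=\frac1\tau\int_0^\tau P(y,s-\sigma)\,d\sigma,\qquad
Q=\int_0^\tau\Big(1-\frac\sigma\tau\Big)P(y,s-\sigma)\,d\sigma .
\]
Then $P=\bar P+\pd_sQ$ and $|\nabla Q|+|\nabla^2Q|\le M\delta$. Also
$\pd_s\bar P\le\delta$ by \eqref{near}. Along a path consider the
corrected Bernoulli function
\[
H=\frac12|\dot Y|^2+\bar P(Y,s)-\frac{ab}2|Y|^2+\dot Y\cdot\nabla Q(Y,s).
\]
Equation \eqref{newton} now has the extra term
$\nu e^{-\kappa s}\Delta V$ on its right side. We may assume that
$\nu e^{-\kappa s}\le\delta$. Then $|\dot Y|+|\ddot Y|+|H|\le C$, and
\begin{align*}
\dot H&=-\kappa|\dot Y|^2+\pd_s\bar P+\ddot Y\cdot\nabla Q
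+\dot Y\cdot(\nabla^2Q)\dot Y+\nu e^{-\kappa s}\dot Y\cdot\Delta V\\
&\le-\kappa|\dot Y|^2+C\delta .
\end{align*}
Integrating and using $n\ge1/\delta$, we get
$\int_{s_0-n}^{s_0}|\dot Y|^2ds\le C\delta n$. By the Schwarz
inequality, each path has length at most $C\sqrt\delta\,n$ on
$[s_0-n,s_0]$.

\smallskip
\noindent{\em Step 2. There are few short paths.} Let $\rho$ be given
by Lemma \ref{lem:2} with $\eta=\kappa/4$. Choose a set
$Z\subset\overline B_R$ which is $\rho/4$-dense and has $q$ points.

We assign to a path a code $(z_0,\dots,z_n)\in Z^{n+1}$. Write $Y_j$
for its position at time $s_0-j$. Choose $z_0$ within $\rho/4$ of
$Y_0$. If $|Y_j-z_{j-1}|\le\rho/2$, put $z_j=z_{j-1}$. Otherwise choose
$z_j$ within $\rho/4$ of $Y_j$. Two paths with the same code stay
within $\rho$ of each other at the times $s_0-j$.

Between two consecutive choices the path travels at least $\rho/4$. By
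Step 1 the code changes at most $\theta n$ times, where
$\theta=4C\sqrt\delta/\rho$. So for any $x\in(0,1]$ the number of codes
is at most
\[
q\sum_{i\le\theta n}\binom ni q^i\le q\,x^{-\theta n}(1+xq)^n .
\]
Take $x=\kappa/(4q)$. Then fix $\delta$ so small that
$\theta\log(1/x)\le\kappa/4$. We obtain
\begin{equation}\label{few}
N(\overline B_R,n,\rho)\le q\,e^{\kappa n/2}.
\end{equation}

\smallskip
\noindent{\em Step 3. The circulation tends to zero.} Let
$\Gamma\subset B_R$ be a smooth closed curve, and transport it backward
from time $s_0$. Its circulation satisfies
\[
\mathcal C'+\kappa\mathcal C
=\nu e^{-\kappa s}\oint_{\Gamma(s)}\Delta V\cdot dy .
\]
On $[s_0-n,s_0]$ the length of $\Gamma(s)$ is at most
$e^{Ln}\len\Gamma$. Hence, for fixed $n$,
$\mathcal C(s_0)=e^{-\kappa n}\mathcal C(s_0-n)+o(1)$ as
$s_0\to\infty$. By \eqref{yom} and \eqref{few},
\[
\limsup_{s_0\to\infty}\Big|\oint_\Gamma V(y,s_0)\cdot dy\Big|
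\le MC_\Gamma\,q\,e^{-\kappa n/4}.
\]
Since $n$ is arbitrary, the limit is zero. By \eqref{bds} the fields
$V(\cdot,s)$ are precompact in $C^1(\overline B_R)$. Every limit as
$s\to\infty$ has zero circulation on all closed curves, and so has zero
curl.
\end{proof}

\noindent{\em Remark after the proof: } Condition \eqref{near} holds if
$P$ converges uniformly to a limit which is steady, or periodic with
period at most $\delta$. So under the bounds \eqref{bds}, neither (E)
nor the Navier--Stokes equations have a singularity with $b<1/2$ which
approaches such a profile with nonzero vorticity in $B_R$.

\begin{thm}\label{th:4}
Let $V$ be a periodic solution of \eqref{dse} on $\R^{3+1}$ which
satisfies \eqref{sub} and \eqref{R}. Normalize $P(0,s)=0$, assume
\eqref{bds}, and let $\delta$ be as in Theorem \ref{th:3}. Then $V$ is
trivial in each of the following cases:
\begin{itemize}
\item[(i)] $\lambda\le e^{b\delta}$;
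\item[(ii)] $\pd_sP\le\delta$ in $B_R\times\R$;
\item[(iii)] $V(y,s)=\mathcal R(\beta s)\tilde V(\mathcal R(-\beta s)y)$,
where $\mathcal R(\vartheta)$ is the rotation by the angle $\vartheta$
about a fixed axis through $0$, and either $|\beta|\le\delta/(RM)$ or
$|\beta|\ge2\pi/\delta$.
\end{itemize}
\end{thm}

\begin{proof}
The normalized pressure is periodic. In case (i) we have
$S_0\le\delta$, and \eqref{near} holds with $\tau=S_0$. In case (ii) it
holds with $\tau=\delta$. In case (iii) the pressure has the form
$\tilde P(\mathcal R(-\beta s)y)$. It has period $2\pi/|\beta|$ if
$\beta\ne0$, and $|\pd_sP|\le|\beta|RM$ in $B_R$. So we are in case (i)
or (ii).

Theorem \ref{th:3} with $\nu=0$ and periodicity now give $\O=0$ in
$B_R$. By Theorem \ref{th:2}, $V$ is trivial.
\end{proof}

\section{Criteria based on stability}\label{sec:4}

In this section there is no restriction on the factor or on the size of
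the profile. The linearization of \eqref{dse} at $V$ is
\begin{equation}\label{lin}
\pd_sw+aw+(W\cdot\nabla)w+Gw=-\nabla q,\qquad\div w=0,
\end{equation}
where $Gw=(w\cdot\nabla)V$ and $\nabla q=-2\nabla\Delta^{-1}\div(Gw)$.
Let $m\ge2$ be an integer, and suppose that
\begin{equation}\label{glob}
\nabla^iV\in L^\infty(\R^{3+1}),\qquad 1\le i\le m+1 .
\end{equation}
Then \eqref{lin} is a transport equation with a bounded perturbation.
It is well posed for divergence free data in $L^2(\R^3)$ and in
$H^m(\R^3)$. Let $\M$ be its solution operator from $s=0$ to $s=S_0$.
We allow complex valued fields, and we use the norm
$\|w\|_{H^m}^2=\sum_{i\le m}\|\nabla^iw\|_{L^2}^2$. Let $X$ be the
space of divergence free $H^m$ fields supported in $\overline B_R$.

\begin{thm}\label{th:5}
Let $V$ be a nontrivial solution of \eqref{dse} on $\R^{3+1}$ with
period $S_0$ which satisfies \eqref{sub}, \eqref{R} and \eqref{glob}.
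There is $c>0$ such that, for every $n\ge1$ and every closed subspace
$X'\subset X$ of finite codimension,
\begin{equation}\label{inst}
\sup_{0\ne u\in X'}\frac{\|\nabla^m\M^nu\|_{L^2(B_R)}}{\|u\|_{H^m}}
\ge c\,\lambda^{(m-3/2)(\alpha-1)n}.
\end{equation}
\end{thm}

\begin{proof}
We use the short wave method of \cite{LH,FV,Vis}. Kelvin's theorem
supplies the stretching which this method requires. Put $T=nS_0$. By
periodicity, $\M^n$ is the solution operator from $s=-T$ to $s=0$.

\smallskip
\noindent{\em Step 1. The phase.} By Theorem \ref{th:2} there is a
circle $\Gamma\subset B_R$ with $\mathcal C(0)\ne0$. By \eqref{kelvin},
$\len F^n(\Gamma)\ge c_0e^{\kappa T}$. Hence there are $y_0\in\Gamma$
and a unit vector $\xi_0$ with
\begin{equation}\label{xi}
|DF^n(y_0)^T\xi_0|\ge c_1e^{\kappa T},
\end{equation}
where $c_1>0$ does not depend on $n$. Write $D_s=\pd_s+W\cdot\nabla$.
Let $D_s\varphi=0$ with $\varphi(y,-T)=\xi_0\cdot y$, and let
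$\xi=\nabla\varphi$. Then $\xi$ never vanishes, and
$D_s\xi=-b\xi-G^T\xi$. Moreover $\xi(y_0,0)=DF^n(y_0)^T\xi_0$.

\smallskip
\noindent{\em Step 2. The amplitude.} Consider the linear equation
along paths
\begin{equation}\label{amp}
D_sA=-aA-GA+2\,\frac{\xi\cdot GA}{|\xi|^2}\,\xi .
\end{equation}
It gives $D_s(A\cdot\xi)=-A\cdot\xi$, so it preserves the condition
$A\perp\xi$. Let $A_1,A_2\perp\xi$ be two solutions, and let
$J=\det(A_1,A_2,\xi)$. Since $A_1\times A_2$ is parallel to $\xi$, we
have $\det(A_1,A_2,G^T\xi)=\det(A_1,A_2,G\xi)$. Therefore
\[
D_sJ=-(2a+b+\operatorname{tr}G)J=-(2a+b)J .
\]
Start from an orthonormal basis of $\xi_0^\perp$ at $s=-T$, on the path
through $(y_0,0)$. For one of the two basis vectors, call it $A_0$, the
solution satisfies
\begin{equation}\label{A}
|A(y_0,0)|^2\,|\xi(y_0,0)|\ge e^{-(2a+b)T}.
\end{equation}

Now let $A$ solve \eqref{amp} with $A(y,-T)=\chi(y)A_0$. Here
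$\chi\in C_0^\infty(B_R)$ has $\|\chi\|_{L^2}=1$ and is supported near
$F^n(y_0)$. The flow from $-T$ to $0$ has Jacobian $e^{3bT}$. If the
support of $\chi$ is small enough, \eqref{xi} and \eqref{A} give
\begin{equation}\label{gain}
\big\||\xi|^mA(\cdot,0)\big\|_{L^2(B_R)}
\ge\tfrac12e^{(b-a)T}|\xi(y_0,0)|^{m-1/2}
\ge c\,e^{(m-3/2)\kappa T},
\end{equation}
with $c$ independent of $n$.

\smallskip
\noindent{\em Step 3. Exact solutions.} Put
\[
\tilde w^\ep=i\ep\curl\Big(\frac{\xi\times A}{|\xi|^2}\,
e^{i\varphi/\ep}\Big)=(A+\ep A')e^{i\varphi/\ep},\qquad
\tilde q^\ep=2i\ep\,\frac{\xi\cdot GA}{|\xi|^2}\,e^{i\varphi/\ep},
\]
where $A'$ is smooth, compactly supported and independent of $\ep$.
This pair solves \eqref{lin} on $[-T,0]$ with an error $O(\ep)$ in
$L^2$. Let $w^\ep$ be the exact solution with the same data at $s=-T$.
The energy estimate gives $e^{-i\varphi/\ep}w^\ep\to A$ in $L^2$ at
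$s=0$. Hence, in the sense of distributions,
\[
e^{-i\varphi/\ep}\ep^m\nabla^mw^\ep
=(\ep\nabla+i\xi)^{\otimes m}\big(e^{-i\varphi/\ep}w^\ep\big)
\to(i\xi)^{\otimes m}\otimes A .
\]
Let $u^\ep=\ep^m\tilde w^\ep(\cdot,-T)\in X$. Then
$\|u^\ep\|_{H^m}\to1$, and $u^\ep\rightharpoonup0$ in $H^m$. By weak
lower semicontinuity,
\[
\liminf_{\ep\to0}\|\nabla^m\M^nu^\ep\|_{L^2(B_R)}
\ge\big\||\xi|^mA(\cdot,0)\big\|_{L^2(B_R)} .
\]
The orthogonal projection of $X$ onto $X'$ differs from the identity by
an operator of finite rank. So it changes $u^\ep$ by $o(1)$ in $H^m$.
Now \eqref{inst} follows from \eqref{gain}, since
$\kappa T=(\alpha-1)n\log\lambda$.
\end{proof}

\noindent{\em Remark after the proof: } Compact operators send $u^\ep$
to zero. Thus the essential spectral radius of $\M$ on $H^m$ is at
least $\lambda^{(m-3/2)(\alpha-1)}>1$. Both norms in \eqref{inst}
involve only $B_R$, so the instability cannot be removed by weights at
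infinity.

\section{A local discretely self-similar solution}\label{sec:5}

In this section we show that the hypotheses of Theorem \ref{th:1} can
be met by a DSS solution, and that the constant $\kappa$ cannot be
increased.

\begin{thm}\label{th:6}
Let $\alpha>1$ and $\lambda\ge100$. There are a trapping set $\D$,
whose slices are smoothly embedded closed balls, and a smooth solution
$(V,P)$ of \eqref{dse} near $\D$, with the following properties. Both
have period $S_0=(\alpha+1)\log\lambda$, and all derivatives of $V$ are
bounded on $\D$. The vorticity $\O$ does not depend on $y$ and is never
zero. Moreover, with an absolute constant $C$,
\[
\kappa\le h(D(0))\le\kappa+\frac C{\log\lambda}.
\]
\end{thm}

Seen backward in time, one period flattens a ball into a thin sheet,
tilts the sheet against the vorticity, and winds it into a spiral ramp.
Potential flows do the winding. They are multivalued in the plane, but
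single valued on the ramp.

\begin{proof}
Put $\Lambda=\lambda^{\alpha+1}$ and $\ell=\lambda/100\ge1$. We work
with $t>0$ and reverse time at the end. We shall construct a smooth
family of volume preserving embeddings $X_t:\overline B_1\to\R^3$,
$1\le t\le\Lambda$, with $X_1=\mathrm{id}$. Its velocity $v$ will have
these properties:
\begin{itemize}
\item[(a)] $\omega=\curl v$ depends only on $t$, is never zero, and
satisfies $\dot\omega=(\omega\cdot\nabla)v$;
\item[(b)] $v=\frac12e_3\times x$ near $t=1$, and
$v=\frac12\Lambda^{-1}e_3\times x$ near $t=\Lambda$;
\item[(c)] $X_\Lambda(\overline B_1)\subset B_\lambda$.
\end{itemize}
We divide $[1,\Lambda]$ into three intervals, which are treated in
Steps 1, 2 and 4. Near the ends of each interval, $v$ will be the rigid
rotation $\frac12\omega\times x$. So the three pieces join smoothly. We
denote the particle label by $z\in\overline B_1$.

\smallskip
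\noindent{\em Step 1. Flattening and tilting.} Choose a smooth path
$G(t)$ of matrices of determinant one, constant near both ends, from
the identity to
\[
G_1z=(\Lambda^{1/2}z_1,\ \Lambda^{1/2}z_2,\ \ell z_1+\Lambda^{-1}z_3).
\]
Write $[u]$ for the matrix of $x\mapsto u\times x$. Define
$O(t)\in SO(3)$ by $O(1)=I$ and
\[
O^T\dot O=\tfrac12[Ge_3]-\tfrac12\big(\dot GG^{-1}-(\dot GG^{-1})^T\big),
\]
and let $X_t=OG$. The velocity is linear, with matrix
$O(O^T\dot O+\dot GG^{-1})O^T$. The antisymmetric part of this matrix
is $\frac12[OGe_3]$. Hence $\omega=X_te_3$, which gives (a). Where $G$
is constant, $v=\frac12\omega\times x$. At the end of this step
$\omega=\Lambda^{-1}Oe_3$.

\smallskip
\noindent{\em Step 2. Winding.} Keep $\omega$ constant, and let the
frame $O(t)$ continue to rotate with angular velocity $\omega/2$. Let
$(x_1,x_2,x_3)$ be coordinates in this frame. Then $\omega$ points
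along the third axis, and the particle $z$ starts at $G_1z$. We take
\[
v=\tfrac12\omega\times x+f(t)\nabla\phi ,
\]
where $\phi$ is locally a harmonic function of $(x_1,x_2)$, and
$f\ge0$ is smooth with compact support. Then $\curl v=\omega$ and
$(\omega\cdot\nabla)v=0$, so (a) holds. In the rotating frame the
particles follow the flow of $\nabla\phi$ for the time $\int f\,dt$,
which we may choose freely. The coordinate $x_3$ does not change. We
use three potentials in turn.

First, $\phi=-x_2$ translates the fluid by $(0,-r_0,0)$. Here $r_0$ is
a large number, and all limits below are taken as $r_0\to\infty$ with
$\alpha$ and $\lambda$ fixed. Write
$(x_1,x_2)=(r\sin\vartheta,-r\cos\vartheta)$ and $u=r^2/r_0^2-1$. We
regard $\vartheta$ as a real number which varies continuously along
paths. After the translation we have, in $C^1(\overline B_1)$,
\begin{equation}\label{start}
u=-\frac{2\Lambda^{1/2}}{r_0}z_2+O(r_0^{-2}),\qquad
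\vartheta=\frac{\Lambda^{1/2}}{r_0}z_1+O(r_0^{-2}).
\end{equation}

Second, take $\phi=\frac12r_0^2\big(\vartheta^2-\log^2(r/r_0)\big)$.
This is a multiple of the real part of $(\log(r/r_0)+i\vartheta)^2$, so
it is harmonic. Its flow is
\[
\frac{du}{d\sigma}=-\log(1+u),\qquad
\frac{d\vartheta}{d\sigma}=\frac\vartheta{1+u}.
\]
The time $\sigma$ map has the form
$(u,\vartheta)\mapsto(U_\sigma(u),\vartheta/U_\sigma'(u))$, where
\[
\log U_\sigma'(u)=-\int_0^\sigma\frac{d\sigma'}{1+U_{\sigma'}(u)} .
\]
For $|u|\le1/2$ we have $|U_\sigma(u)|\le|u|e^{-\sigma/2}$. It follows
that, uniformly in $\sigma\ge0$,
\[
U_\sigma'(u)=e^{-\sigma}(1+O(u)),\qquad U_\sigma''(u)=O(e^{-\sigma}),
\qquad U_\sigma(0)=0 .
\]
We run this flow until $e^\sigma=r_0\Lambda^{1/2}\ell^{-2}$. By
\eqref{start} we then have $r^2-r_0^2=-2\ell^2z_2+o(1)$ and
$\vartheta=kz_1+o(1)$, where $k=\Lambda/\ell^2=10^4\lambda^{\alpha-1}$.

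Third, $\phi=-\log r$ lowers $r^2$ at a constant rate and does not
change $\vartheta$. We use it to lower $r^2$ by $r_0^2-4\ell^2$. The
final position of the particle $z$ is given by
\begin{equation}\label{ramp}
r^2=\ell^2(4-2z_2)+o(1),\quad\vartheta=kz_1+o(1),\quad
x_3=\ell z_1+\Lambda^{-1}z_3,
\end{equation}
with errors measured in $C^1(\overline B_1)$. For large $r_0$ the fluid
stays away from the axis throughout the last two flows.

\smallskip
\noindent{\em Step 3. The ramp does not meet itself.} In the
coordinates $(r,\vartheta,x_3)$, with $\vartheta\in\R$, the last two
flows are diffeomorphisms onto their images. Suppose that two particles
$z\ne z'$ occupy the same point of $\R^3$ at some moment. Then they
have the same $r$ and the same $x_3$, and their angles differ by at
least $2\pi$. From then on they keep equal values of $r$, and the
difference of their angles does not decrease. Equality of $x_3$ gives
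$|z_1-z_1'|\le2/(\Lambda\ell)$. So \eqref{ramp} yields
\[
2\pi\le k|z_1-z_1'|+o(1)\le2\ell^{-3}+o(1).
\]
This is false for large $r_0$. Hence each $X_t$ is an embedding. In
particular $\vartheta$ and $v$ are single valued on
$X_t(\overline B_1)$.

\smallskip
\noindent{\em Step 4. Turning the vorticity back.} Let $e(t)$ be a unit
vector, constant near both ends, which moves from $Oe_3$ to $e_3$ along
a great circle of length at most $\pi$. In the fixed frame put
\[
\omega=\Lambda^{-1}e,\qquad
v=\tfrac12\omega\times x+(\dot e\otimes e+e\otimes\dot e)x .
\]
The matrix in parentheses is symmetric and trace free. It has norm
$|\dot e|$ and maps $e$ to $\dot e$. Thus (a) and (b) hold, and the
linear flow map of this step has norm at most $e^\pi$. By \eqref{ramp},
\[
|X_\Lambda(z)|\le e^\pi\big(6\ell^2+(\ell+1)^2\big)^{1/2}+o(1)
<100\,\ell=\lambda
\]
for large $r_0$. This is (c).

\smallskip
\noindent{\em Step 5. The DSS solution.} By (a), the field
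$\pd_tv+(v\cdot\nabla)v$ has zero curl. The set $X_t(\overline B_1)$ is
simply connected, so $v$ solves (E) there with a smooth pressure. By
(b) we may add a function of $t$ to arrange
$p=\frac18|\omega\times x|^2$ near $t=1$ and $t=\Lambda$. By
compactness, the same formulas give embeddings, and a solution, on a
slightly larger ball.

For $j\in\mathbb Z$ and $\Lambda^j\le t<\Lambda^{j+1}$, define
\[
v(x,t)=\lambda^{-j\alpha}v(\lambda^{-j}x,\Lambda^{-j}t),\qquad
p(x,t)=\lambda^{-2j\alpha}p(\lambda^{-j}x,\Lambda^{-j}t)
\]
near the set $\lambda^jX_{t/\Lambda^j}(\overline B_1)$. By (b), the
formulas on the two sides of $t=\Lambda^j$ give the same rigid
rotation. So the solution is smooth. By (c), a particle in one of these
sets remains in them at all later times.

Now replace $(v,p)(x,t)$ by $(-v,p)(x,-t)$ and pass to the variables
\eqref{ssv}. We obtain a periodic solution near a periodic trapping set
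$\D$, with bounded derivatives. Here $D(0)=\overline B_1$, and the
period map is $F=\lambda^{-1}X_\Lambda$.

\smallskip
\noindent{\em Step 6. The entropy.} The lower bound is Theorem
\ref{th:1}. By \eqref{ramp} and Step 4, for large $r_0$,
\[
|\pd_1F|\le Ck,\qquad|\pd_2F|+|\pd_3F|\le C,
\]
with $C$ absolute. So all exterior powers of $DF$ have norm at most
$Ck$. Ruelle's inequality \cite{Rue} states that the entropy of an
invariant measure of a $C^1$ map is at most the integral of the sum of
its positive Lyapunov exponents. With the variational principle, it
gives
\[
\htop(F)\le\log(Ck)=(\alpha-1)\log\lambda+C' .
\]
The upper bound now follows from \eqref{htop}.
\end{proof}

\noindent{\em Remark after the proof: } Since $\Delta v=-\curl\omega=0$,
the same local flow solves the Navier--Stokes equations with any
viscosity. As $t\uparrow0$, the circulation around the equator of its
core is multiplied by $\lambda^{\alpha-1}$ in each period. This agrees
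with Kelvin's theorem, because one period earlier the new equator was a
loop spanning many turns of the ramp. We do not claim that the solution
extends to $\R^3$. For $\alpha\ge3/2$ it has no smooth DSS extension of
sublinear growth, by \cite{CW23}.

\end{document}
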